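# Positive invertible complexes in the Hecke category of a finite Coxeter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every finite Coxeter group, the exponent sum of a braid extends to a strictly monotone function on the whole Picard group of the homotopy category of Soergel bimodules. We also show that a nontrivial invertible complex with zero exponents moves weights in both directions on each of its first cells. A similar statement holds in derived Picard groups of graded orders.

## 1. Introduction

Let $W$ be a finite Coxeter group and $\mathcal H$ the bounded homotopy category of its Soergel bimodules. Rouquier [R] attached to every element $\beta$ of the braid group $B_W$ an invertible object $T_\beta\in\mathcal H$. These complexes are a common source of many braid group actions on triangulated categories. For example, when $W$ is simply laced, $\mathcal H$ acts on complexes over the zigzag algebra, and the generators act by the spherical twists of Seidel and Thomas [ST].

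The resulting homomorphism $B_W\to\operatorname{Pic}(\mathcal H)$ is injective. This follows from the work of Khovanov and Seidel [KS] in type $A$ and of Brav and Thomas [BT] in types $ADE$, and was proved by Jensen [J] in general. Nordskova and Volkov [NV] established faithfulness for all $ADE$-configurations of $\omega$-spherical objects with $\omega\ne1$, as a first step towards describing derived Picard groups. For $\mathcal H$, the next step is to decide whether every invertible object is a shifted Rouquier complex.

The zigzag algebra sees only the subregular Kazhdan–Lusztig cell. There the indecomposable projectives are spherical, and autoequivalences can be simplified by twisting; see [BDL]. The other cells have no such structure in general. An invertible complex could therefore act trivially on the zigzag algebra and nontrivially on a later cell, for instance as a twist.

We do not settle the classification of invertible complexes. We exclude those new invertible complexes that move the grading in one direction only.

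Call $j$ a *weight* of a complex if some $B_x(j)$ occurs in its minimal model. An invertible complex $F$ is *positive* if all weights of all the complexes $F\otimes B_w$ are at most $0$. Positive braids give positive complexes. In Section 2 we normalize invertible complexes by a shift. We then extend to them the exponent sum $e$ of a braid and its parts $e_C$, indexed by the conjugacy classes $C$ of reflections.

**Theorem 1.** *Let $W$ be a finite Coxeter group and $F\in\mathcal H$ a normalized invertible complex which is not isomorphic to the unit.*

1. *If $F$ is positive, then $e(F)\ge1$.*
2. *Suppose that $e_C(F)=0$ for all $C$. Let $\mathbf c$ be minimal among the two-sided cells other than $\{1\}$ that occur in $F$. Then the action of $F$ on $\mathbf c$ has both a strictly positive and a strictly negative weight.*

It follows that the normalized Picard group carries a left-invariant partial order. It is generated by the indecomposable elements of its positive cone, and each positive $F$ is a product of at most $e(F)$ of them. We are not aware of earlier results of this kind for arbitrary invertible complexes.

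The proof computes one determinant in two ways. An autoequivalence which lowers some weights and raises none has a nonconstant determinant on the graded Grothendieck group. On the other hand, the determinant of an invertible complex on *every* Hecke module is fixed by the numbers $e_C$.

The first argument compares extreme layers of a complex, in the spirit of [BT] and [NV]. The filtration by weights is a baric structure in the sense of Achar and Treumann [AT], and such structures were applied to braid groups by Licata and Queffelec [LQ]. The second argument uses a homotopy between the left and right polynomial actions. For Rouquier complexes this homotopy is the starting point of Gorsky and Hogancamp [GH].

Section 2 fixes the notation. Section 3 deduces Theorem 1 from two lemmas, which are proved in Sections 4 and 5. Section 6 gives an application to derived Picard groups.

## 2. Preliminaries

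We work over $\mathrm k=\mathbb R$.

**Definition 2.1.** A *positive category* is a $\mathrm k$-linear Krull–Schmidt category $\mathcal P$ with an automorphism $(1)$ and finitely many objects $P_x$ such that:

1. every indecomposable object is isomorphic to exactly one $P_x(j)$;
2. $\operatorname{End}(P_x)=\mathrm k$;
3. $\operatorname{Hom}(P_x,P_y(j))=0$ if $j<0$, and also if $j=0$ and $x\ne y$.

Every object of $K^b(\mathcal P)$ has a *minimal model*, unique up to isomorphism. All nonzero components $P_x(j)\to P_y(j')$ of its differential satisfy $j<j'$. The integers $j$ that occur in it are the *weights* of the object.

The minimal model of any complex can be read off as follows. Retain only the summands $P_x(j)$, for fixed $x$ and $j$, and the scalar components of the differential between them. The cohomology of this complex of vector spaces gives the multiplicities of $P_x(j)$ in the minimal model. In particular, the objects with weights at most $m$ form a triangulated subcategory.

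Put $[X(1)]=v[X]$. The Grothendieck group of $K^b(\mathcal P)$ is then a free $\mathbb Z[v^{\pm1}]$-module with basis $[P_x]$. All autoequivalences below are exact and commute with $(1)$. The *weights of an autoequivalence* $\Phi$ are the weights of the objects $\Phi(P_x)$. Its determinant $\det\Phi$ on the Grothendieck group is a unit, so it has the form $\pm v^N$.

Now let $(W,S)$ be a finite Coxeter system of rank $r\geq 1$ with geometric representation $V$. Put $R=\operatorname{Sym}(V^*)$ with $\deg V^*=2$, and use the shift $M(1)^i=M^{i+1}$. Let $\mathcal S$ be the category of Soergel bimodules, generated by the bimodules $B_s=R\otimes_{R^s}R(1)$. Put $\mathcal H=K^b(\mathcal S)$. We use the following facts.

**(S1)** ([S], [EW].) The category $\mathcal S$ is positive, with objects $B_w$ for $w\in W$, and $B_1=R$. The Grothendieck ring of $\mathcal H$ is the Hecke algebra $H$, and the classes $b_w=[B_w]$ form its Kazhdan–Lusztig basis. In terms of the standard basis $H_w$ we have $b_s=H_s+v$ and $b_s^2=(v+v^{-1})b_s$.

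**(S2)** ([S].) Let $R_x$ be $R$ with its right action twisted by $x\in W$. The subquotients of the support filtration give additive functors $B\mapsto B^x$, defined on bimodule maps of all degrees, such that
$$B^x\cong\bigoplus_jR_x(j-\ell(x))^{\oplus m_{x,j}},\qquad [B]=\sum_{x,j}m_{x,j}v^jH_x .$$

**(S3)** ([R], [EW].) The complexes $T_s=[B_s(-1)\to R]$, with $R$ in degree $0$, are invertible and satisfy the braid relations. If $sx<x$, then $T_s\otimes B_x\cong B_x(-2)[1]$. If $sx>x$, then $B_s\otimes B_x$ is a direct sum of unshifted bimodules $B_y$.

**(S4)** ([L], with the positivity proved in [EW].) To each two-sided cell $\mathbf c$ is attached an integer $a(\mathbf c)$, which is at least $1$ unless $\mathbf c=\{1\}$. For $x,y,z\in\mathbf c$, the bimodule $B_z(j)$ occurs in $B_x\otimes B_y$ only if $|j|\le a(\mathbf c)$. For every $x\in\mathbf c$ there are $y,z\in\mathbf c$ such that both $B_z(a(\mathbf c))$ and $B_z(-a(\mathbf c))$ occur in $B_x\otimes B_y$.

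We order the two-sided cells so that $\{1\}$ is the smallest. Take the additive category of the $B_w(j)$ with $w$ in cells $\ge\mathbf c$, and divide by the morphisms that factor through cells $>\mathbf c$. The result $\mathcal S_{\mathbf c}$ is a positive category with objects $B_x$, $x\in\mathbf c$.

The category $\mathcal H$ acts on $K^b(\mathcal S_{\mathbf c})$ from the left, and we call this the *action on $\mathbf c$*. A bimodule $B_w$ acts as zero unless its cell is $\le\mathbf c$. We denote the Grothendieck group of $K^b(\mathcal S_{\mathbf c})$ by $M_{\mathbf c}$.

The category $\mathcal S_{\{1\}}$ is that of finite-dimensional graded vector spaces, because multiplication by a simple root factors through $B_s$. Hence the minimal model of an invertible complex has exactly one summand of the form $R(j)$.

**Definition 2.2.** An invertible complex is *normalized* if this summand is $R$ and lies in cohomological degree $0$.

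Normalized complexes form a subgroup $\operatorname{Pic}_0(\mathcal H)$ containing all $T_\beta$, and $\operatorname{Pic}(\mathcal H)=\operatorname{Pic}_0(\mathcal H)\times\mathbb Z^2$.

Let $\varepsilon$ be the character of $H$ with $\varepsilon(b_s)=0$ for all $s$. For normalized $F$ we have $\varepsilon([F])=1$. For a conjugacy class $C$ of reflections, let $\eta_C$ be the character with $\eta_C(b_s)=v+v^{-1}$ for $s\in C$ and $\eta_C(b_s)=0$ otherwise.

**Definition 2.3.** For $F\in\operatorname{Pic}_0(\mathcal H)$, the *exponents* of $F$ are defined by
$$\eta_C([F])=\pm v^{-2e_C(F)},\qquad e(F)=\sum_Ce_C(F).$$

These are homomorphisms. Since $[T_s]=1-v^{-1}b_s$, the number $e_C(T_\beta)$ is the signed count of the letters of $\beta$ that lie in $C$.

## 3. Main result

The first lemma concerns an arbitrary positive category.

**Lemma 1.** *Let $\Phi$ be an autoequivalence of $K^b(\mathcal P)$ all of whose weights are $\le0$. Then $\det\Phi=\pm v^{-N}$ with $N\ge0$. If $N=0$, then every $\Phi(P_x)$ has the form $P_y[m]$. The same holds for weights $\ge0$, with $v^N$ in place of $v^{-N}$.*

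Let $M$ be an $H$-module which is free of finite rank over $\mathbb Z[v^{\pm1}]$. Denote by $n_C(M)$ the rank of the operator $b_s$ on $M$, where $s\in C\cap S$. It does not depend on $s$, since the corresponding elements $H_s$ are conjugate in $H$.

**Lemma 2.** *Let $F\in\operatorname{Pic}_0(\mathcal H)$. The exponents $e_C(F)$ are integers, and for every $M$ as above*
$$\det([F]\mid M)=\pm v^{-2\sum_Ce_C(F)\,n_C(M)}.$$

We first show how these lemmas give the theorem.

*Proof of Theorem 1.* (1) For the regular module we have $n_C(H)=|W|/2$. By Lemma 2, the autoequivalence $F\otimes-$ of $\mathcal H$ has determinant $\pm v^{-|W|e(F)}$. Lemma 1 gives $e(F)\ge0$.

If $e(F)=0$, Lemma 1 also shows that $F=F\otimes R$ consists of a single indecomposable bimodule. Since $F$ is normalized, it is then isomorphic to $R$, contrary to assumption.

(2) By Lemma 2, the determinant of $F$ on $M_{\mathbf c}$ is $\pm1$. Suppose that the action on $\mathbf c$ does not have weights of both signs. By Lemma 1, all its weights are then zero.

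Replace $F$ by its minimal model and write $a=a(\mathbf c)\ge1$. By the minimality of $\mathbf c$, the only summands of $F$ that act nontrivially on $\mathbf c$ are $R$ and the $B_x(j)$ with $x\in\mathbf c$. Let $j^+$ and $j^-$ be the largest and the smallest shifts occurring among the latter.

We claim that $j^++a\le0$. Suppose not. Choose a summand $B_x(j^+)$ of $F$ with $x\in\mathbf c$. By (S4), there is $y\in\mathbf c$ such that the complex $F\otimes B_y$ over $\mathcal S_{\mathbf c}$ contains a summand $B_z(j^++a)$.

The summand $R$ of $F$ contributes only the shift $0$. So, by (S4), all summands with shift $j^++a$ come from summands of $F$ with shift $j^+$. The differential of $F$ has no components between such summands. Therefore $B_z(j^++a)$ survives in the minimal model of $F\otimes B_y$. This is a nonzero weight, a contradiction.

The same argument at the other end gives $j^--a\ge0$. Thus $a\le j^-\le j^+\le-a$, which is impossible. $\square$

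Positive complexes are closed under tensor products. For $F,G\in\operatorname{Pic}_0(\mathcal H)$, write $F\preceq G$ if $F^{-1}\otimes G$ is positive. An *atom* is a nontrivial positive element of $\operatorname{Pic}_0(\mathcal H)$ which is not a product of two such elements.

**Corollary 1.**

1. *The relation $\preceq$ is a left-invariant partial order on $\operatorname{Pic}_0(\mathcal H)$, and $e$ is strictly increasing.*
2. *Every positive $G\in\operatorname{Pic}_0(\mathcal H)$ is a product of at most $e(G)$ atoms. Each $T_s$ is an atom.*
3. *For every $F\in\operatorname{Pic}_0(\mathcal H)$ there is a positive braid $\beta$ such that $T_\beta\otimes F$ is positive. Hence the atoms generate $\operatorname{Pic}_0(\mathcal H)$.*
4. *A normalized invertible complex is isomorphic to $T_\beta$ if and only if it is comparable with $T_\beta$ and has the same exponent sum.*

*Proof.* By (S3), each $T_s$ is positive, and $e(T_s)=1$. Statements (1), (2) and (4) now follow from Theorem 1(1) and the integrality of $e$.

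For (3), fix $x\ne1$. By (S3), the only possible summand of weight $0$ in the minimal model of $T_s\otimes B_x$ is $B_x$. It is absent when $sx<x$, and no shift of $R$ occurs at all.

Let $\gamma$ be the product of all the generators, in any order. Since $x$ has a left descent, all weights of $T_\gamma\otimes B_x$ are $\le-1$.

The only shift of $R$ occurring in any of the complexes $F\otimes B_w$ is the unshifted $R$ in $F$ itself. So $T_\gamma^k\otimes F$ is positive as soon as $k\geq0$ bounds the weights of these finitely many complexes. $\square$

## 4. The proof of Lemma 1

Assume that all weights of $\Phi$ are $\le0$, and take each $\Phi(P_x)$ to be a minimal complex. The matrix of $\Phi$ has entries in $\mathbb Z[v^{-1}]$, so $N\ge0$.

Suppose that $N=0$. The matrix then remains invertible after setting $v^{-1}=0$, so the resulting matrix has no zero row. Thus every $P_y$ occurs, with shift $0$, in some $\Phi(P_x)$.

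Let $-b$ be the smallest weight of $\Phi$, and suppose that $b>0$. Choose a summand $P_y(-b)$ in some cohomological degree $i$ of some $\Phi(P_z)$. The differential strictly increases shifts, so none of its components enters this summand. The projection
$$p\colon\Phi(P_z)\longrightarrow P_y(-b)[-i]$$
is therefore a chain map.

Now choose a summand $P_y$ in some degree $i'$ of some $\Phi(P_x)$. As $0$ is the largest weight, no component of the differential leaves this summand. The inclusion
$$\iota\colon P_y[-i']\longrightarrow\Phi(P_x)$$
is a chain map as well.

Composing $p$ with a shift of $\iota$ gives a chain map
$$\Phi(P_z)\longrightarrow\Phi(P_x)(-b)[i'-i]$$
which has an invertible component. A null-homotopic map between minimal complexes lies in the radical, so this map is nonzero in $K^b(\mathcal P)$. But
$$\operatorname{Hom}\big(\Phi(P_z),\Phi(P_x)(-b)[i'-i]\big)=\operatorname{Hom}\big(P_z,P_x(-b)[i'-i]\big)=0,$$
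a contradiction.

Hence all weights are zero, and all differentials vanish. Since $\Phi(P_x)$ is indecomposable, it has the form $P_y[m]$.

Now assume that all weights are $\ge0$. The matrix has entries in $\mathbb Z[v]$, and if $N=0$, every $P_y$ again occurs with shift $0$. Suppose that the largest weight $b$ is positive, and that it is attained by $P_y(b)$. Project onto an occurrence of $P_y$ and then include into the occurrence of $P_y(b)$, shifted by $(-b)$. This gives the same contradiction. $\square$

## 5. The proof of Lemma 2

The class of an invertible complex is a very special unit of $H$. The following lemma makes this precise.

**Lemma 3.** *Let $F\in\mathcal H$ be invertible, and write $[F]=\sum_xf_x(v)H_x$. There is $w\in W$ such that, for every $x$, the Laurent polynomial $f_x$ vanishes at $v=1$ to order at least $\operatorname{codim}V^{w^{-1}x}$.*

*Proof.* The functor $-\otimes F$ is an autoequivalence sending $R$ to $F$. Hence left multiplication identifies $R$ with $\bigoplus_j\operatorname{Hom}_{\mathcal H}(F,F(j))$. Right multiplication therefore defines an algebra homomorphism $\psi\colon R\to R$.

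The left and right actions of $R^W$ agree on every Soergel bimodule, so $\psi$ fixes $R^W$. Since $R$ is a domain integral over $R^W$, the map $\psi$ is injective. It extends to an automorphism of the Galois extension $\operatorname{Frac}R/\operatorname{Frac}R^W$, and so it is given by an element $w\in W$. Thus, for every $g\in R$, right multiplication by $g$ on $F$ is homotopic to left multiplication by $w(g)$.

Apply the functor $(-)^x$ of (S2) termwise. We obtain a bounded complex $F^x$ of finitely generated graded free left $R$-modules. Right multiplication by $g$ on it equals left multiplication by $x(g)$. Consequently $x(g)-w(g)$ acts null-homotopically on $F^x$ for every $g\in V^*$.

These linear forms span a space of dimension $k=\operatorname{codim}V^{w^{-1}x}$. The cohomology of $F^x$ is therefore finitely generated over a polynomial ring in $r-k$ variables. Its Hilbert series has a pole of order at most $r-k$ at $v=1$. By (S2),
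$$\sum_i(-1)^i\operatorname{Hilb}H^i(F^x)=\frac{v^{\ell(x)}f_x(v^{-1})}{(1-v^2)^r}.$$
The assertion follows. $\square$

In particular, the specialization of $[F]$ at $v=1$ is $f_w(1)\,w$. It is a unit of $\mathbb Z[W]$, so $f_w(1)=\pm1$. We call $w$ the *permutation* of $F$. The permutation is multiplicative, and that of $T_s$ is $s$, because $[T_s]=-v^{-1}H_s$.

*Proof of Lemma 2.* Both sides of the formula are multiplicative in $F$. The formula holds for $T_s$: if $s\in C$, then $[T_s]$ has the eigenvalue $-v^{-2}$ with multiplicity $n_C(M)$, and its other eigenvalues are $1$. Multiplying by a Rouquier complex, we may assume that the permutation of $F$ is $1$.

An element of $W$ whose fixed space is a hyperplane is a reflection. Lemma 3 thus gives
$$[F]\equiv f_1+\sum_tf_tH_t\pmod{(v-1)^2},\qquad f_1(1)=\sigma\in\{\pm1\},\qquad f_t(1)=0,$$
where $t$ runs over the reflections.

Let $\chi$ be the character of the $W$-module $M/(v-1)M$, and write $\det([F]\mid M)=\pm v^N$. Taking the logarithmic derivative at $v=1$, we get
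$$N=\sigma\Big(f_1'(1)\chi(1)+\sum_tf_t'(1)\chi(t)\Big).$$

For $s\in C$, the trace of $b_s$ on $M$ is $(v+v^{-1})n_C(M)$. Hence $\chi(t)=2n_C(M)-\chi(1)$ for every $t\in C$, and
$$N=\lambda\,\chi(1)+2\sum_C\lambda_C\,n_C(M),\qquad\lambda_C=\sigma\sum_{t\in C}f_t'(1).$$
The integers $\lambda$ and $\lambda_C$ depend only on $F$.

Take for $M$ the character $\varepsilon$. Since $F$ is normalized, we get $\lambda=0$. Then take the character $\eta_C$. This gives $\lambda_C=-e_C(F)$, and both assertions of the lemma follow. $\square$

## 6. An application to derived Picard groups

Suppose first that all reflections of $W$ are conjugate, as they are in types $A_n$, $D_n$, $E_n$, $H_3$ and $H_4$. A single cell then determines the exponent sum.

**Corollary 2.** *Let $F\in\operatorname{Pic}_0(\mathcal H)$ and $\beta\in B_W$. Suppose that $F$ and $T_\beta$ induce the same operator on $M_{\mathbf d}$ for some cell $\mathbf d\ne\{1\}$, for example the subregular one. Then either $F\cong T_\beta$, or $T_\beta^{-1}\otimes F$ acts with weights of both signs on every minimal cell among the cells other than $\{1\}$ that occur in it.*

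*Proof.* Any element of $\mathbf d$ has a left descent $s$, so $b_s$ is nonzero on $M_{\mathbf d}$. By Lemma 2, $e(T_\beta^{-1}\otimes F)=0$. Now apply Theorem 1(2). $\square$

**Remark.** A spherical twist along an object $P_x$ of a positive category sends $P_y$ to the cone of
$$\bigoplus_{d\ge0}\operatorname{Hom}(P_x,P_y(d))\otimes P_x(-d)\longrightarrow P_y,$$
so its weights are $\le0$. The same is true of a $\mathbb P^n$-twist [HT] along $P_x$, and of any product of such twists. By Corollary 2, a nontrivial normalized invertible complex which acts trivially on the subregular cell cannot act in this way on any of its first cells.

Lemma 1 also applies outside the Hecke category. Let $R$ now be any polynomial ring in $r$ variables of degree $2$. Let $\Lambda=\bigoplus_{i\ge0}\Lambda_i$ be a graded $R$-algebra, free of finite rank over the central subring $R$, with $\Lambda_0\cong\mathrm k^n$. The graded projectives $P_j=\Lambda e_j$ generate a positive category $\mathcal P$.

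We say that an autoequivalence $\Phi$ of $K^b(\mathcal P)$ is *trivial in codimension one* if the following holds for every $j$. The objects $\Phi(P_j)$ and $P_j$ are joined by a zigzag of morphisms in the bounded derived category of finitely generated graded $\Lambda$-modules, and the cohomology of each cone is supported in codimension at least $2$ in $\operatorname{Spec}R$.

**Theorem 2.** *Suppose that $\Lambda/R_{>0}\Lambda$ has a nonsingular Cartan matrix, for example that it has finite global dimension. If $\Phi$ is trivial in codimension one, then either $\Phi(P_j)\cong P_j$ for all $j$, or $\Phi$ has weights of both signs.*

*Proof.* For a bounded complex $X$ put
$$h_i(X)=(1-v^2)^r\sum_m(-1)^m\operatorname{Hilb}\big(e_iH^m(X)\big).$$
This Laurent polynomial is additive on triangles. It is divisible by $(v-1)^2$ when the cohomology of $X$ is supported in codimension at least $2$.

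Let $K(v)$ be the matrix with entries $h_i(P_j)$, and let $A(v)$ be the matrix of $\Phi$. The hypothesis on $\Phi$ gives
$$K(v)A(v^{-1})\equiv K(v)\pmod{(v-1)^2}.$$
The matrix $K(1)$ is the Cartan matrix of $\Lambda/R_{>0}\Lambda$, so it is nonsingular. Hence $A(1)$ is the identity and $A'(1)=0$. It follows that $\det\Phi=1$.

If $\Phi$ does not have weights of both signs, Lemma 1 gives $\Phi(P_j)\cong P_{j'}[m_j]$. Since $A(1)$ is the identity, $j'=j$. Comparing cohomology at the generic point of $\operatorname{Spec}R$ gives $m_j=0$. $\square$

The two-sided alternative in Theorem 1(2) does occur. Any nontrivial element of the commutator subgroup of $B_W$ gives an example. What remains open here is whether it can occur for an invertible complex that acts trivially on the subregular cell.
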